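\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\fA}{\mathfrak A}
\newcommand{\sM}{\mathsf M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\title{Attractors for a Non-Conservative Plate with Degenerate Damping:\\ Sharp Conditions for Compactness and Finite Dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hinged-free extensible plate with a non-conservative flow term and nonlocal damping $g(\|u_t\|)u_t$ is studied. For $g(s)=b_0+b_qs^q$, Lasiecka, Rodrigues and Roy obtained a compact global attractor, which is smooth and finite dimensional if $g(0)>0$. We allow nondecreasing $g$ of arbitrary growth. A compact attractor exists for all data of the model if and only if $g>0$ on $(0,\infty)$, and it is finite dimensional for all data {\it if and only if} $g(0)>0$. Indeed, for generic widths and any nonzero flow, there is a smooth restoring force for which {\it every} damping with $g(0)=0$ leaves balls of all dimensions in the attractor. Regularity behaves differently: the attractor gains derivatives for every power law, and it is bounded in $H^4\times H^2$ as soon as $g(s)\ge cs$ near the origin.
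\end{abstract}
\noindent{\bf Keywords:} suspension bridges, flutter, degenerate damping, global attractors, infinite dimension.

\section{Introduction.}

{\bf Physical motivation.} A bridge deck can extract energy from the wind when two of its natural frequencies merge and leave the real axis. Linear damping suppresses this form of flutter in all but finitely many modes. Nonlinear drag, however, is weak at small velocities. We ask whether it still confines the long time motion to finitely many degrees of freedom.

\medskip\noindent{\bf PDE model.} Let $\Omega=(0,\pi)\times(-l,l)$ and let $\|\cdot\|$ be the $L^2$ norm. The model of \cite{LRR} is
\begin{equation}\label{eq}
\begin{cases}
u_{tt}+\Delta^2u+(\alpha-\delta\|u_x\|^2)u_{xx}+g(\|u_t\|)u_t+f(u)+\beta u_y=0&\text{in }\Omega,\\
u=u_{xx}=0&\text{at }x=0,\pi,\\
u_{yy}+\sigma u_{xx}=u_{yyy}+(2-\sigma)u_{xxy}=0&\text{at }y=\pm l.
\end{cases}
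\end{equation}
Here $0<\sigma<1/2$, $\alpha,\beta\in\R$, $\delta>0$, and $f(u)=\kappa u^++f_0(u)$ with $\kappa\in\R$.

\medskip\noindent{\bf Comments about the model.} For $\beta\ne0$ the energy is not monotone. Constant $g$ was treated in \cite{BGLW}. The main theorem of \cite{LRR} gives a compact global attractor for $g(s)=b_0+b_qs^q$, $q\ge1$. If $b_0>0$, it also gives finite fractal dimension and boundedness in $H^4\times H^2$. Our aim is to find out which of these restrictions on $g$ are really needed.

\section{Assumptions and Functional Settings.}

\subsection{Assumptions.}
{\bf Assumption (f):} $f_0\in C^1(\R)$ and $\liminf_{|s|\to\infty}f_0(s)/s>-\infty$.

\smallskip\noindent{\bf Assumption (g):} $g:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, and $sg(s)$ is $C^1$ on $[0,\infty)$.

\begin{remark}
Assumption (g) covers $s^q$ for all $q>0$, as well as $e^s-1$ and $e^{-1/s}$. Assumption (f) is the sufficient condition of \cite[Remark 2.1]{LRR}. The standing hypothesis there is a quadratic lower bound on the primitive of $f_0$, but the estimate of $(F(u),u)$ in that paper also requires a lower bound on $sf_0(s)$. Beyond the bound on the primitive, we use (f) only to construct an absorbing set.
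\end{remark}

\subsection{Functional settings.}
We write $\|\cdot\|_k$ for the $H^k$ norm, and $a\asymp b$ if $cb\le a\le Cb$. Let $A=\Delta^2$ with the boundary conditions in \eqref{eq}. It is positive and self-adjoint with compact resolvent, and \cite{FG,BGLW,LRR}
\[
\cD(A)\subset H^4(\Omega)\subset C^2(\overline\Omega),\qquad \cD(A^{1/2})=H^2_*:=\{u\in H^2(\Omega):u=0\text{ at }x=0,\pi\}.
\]
For $0\le\theta\le1$ put $\cH^\theta=\cD(A^{(1+\theta)/2})\times\cD(A^{\theta/2})\subset H^{2+2\theta}\times H^{2\theta}$, and let $\cH=\cH^0$. With
\[
D=-\partial_x^2,\qquad B=A+\beta\partial_y,\qquad p(u)=\alpha-\delta\|u_x\|^2,\qquad G(v)=g(\|v\|)v,
\]
the equation reads
\begin{equation}\label{abs}
u_{tt}+Bu-p(u)Du+G(u_t)+f(u)=0 .
\end{equation}
The map $G$ is $C^1$ on $L^2$ and Lipschitz on bounded sets, with $G'(0)=g(0)I$. By \cite[Theorem 3.1]{LRR}, \eqref{abs} generates a dynamical system $(\cH,S_t)$. Its trajectories are limits in $C([0,T];\cH)$ of strong solutions, which justifies the computations below. The energy
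\[
\cE=\tfrac12\|u_t\|^2+\tfrac12\|A^{1/2}u\|^2-\tfrac\alpha2\|u_x\|^2+\tfrac\delta4\|u_x\|^4+\int_\Omega\int_0^uf
\]
satisfies $\cE'=-g(\|u_t\|)\|u_t\|^2-\beta(u_y,u_t)$.

\section{Main Results.}

\subsection{Formulation of the results.}
A {\it global attractor} is a compact invariant set which attracts bounded sets. When it exists, it is the union of all bounded complete trajectories.

\begin{theorem}[Global attractors]\label{A}
Assume (f), (g), and $g(s)>0$ for $s>0$.

\noindent{\bf Part I.} $(\cH,S_t)$ has a global attractor $\fA$.

\noindent{\bf Part II.} If $g(0)>0$, then $\fA$ has finite fractal dimension.

\noindent{\bf Part III.} If $g(s)\ge cs^q$ on $[0,1]$, with $c>0$ and $q\ge1$, then $\fA$ is bounded in $\cH^\theta$ for $0\le\theta<1/q$. If $q=1$, it is bounded in $\cH^1\subset H^4\times H^2$.
\end{theorem}

The principal result is that the hypothesis of Part II cannot be weakened at all.

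\begin{theorem}[Infinite dimension]\label{B}
For each $\sigma$ there is a residual set $\mathcal R\subset(0,\infty)$ with the following property. Let $l\in\mathcal R$, $\alpha\in\R$, $\delta>0$, $\beta\ne0$ and $\kappa=0$. Then there is an odd $f_0\in C^\infty(\R)$, linear outside a compact set, such that for every $g$ as in Theorem \ref{A} with $g(0)=0$, the attractor contains bi-Lipschitz images of balls of every finite dimension. In particular, its topological, Hausdorff and fractal dimensions are infinite.
\end{theorem}

\begin{corollary}\label{C}
Let $g$ satisfy (g). Problem \eqref{eq} has a global attractor for all admissible $l,\sigma,\alpha,\beta,\delta,f$ if and only if $g>0$ on $(0,\infty)$. It has a finite dimensional global attractor for all such data if and only if $g(0)>0$.
\end{corollary}

For the quadratic drag $\|u_t\|u_t$, the attractor is thus always smooth but can be infinite dimensional.

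\subsection{Discussion.}
{\bf About the problem studied.} Attractors for wave equations with damping $\|u_t\|^qu_t$ are constructed in \cite{ZZT}. Both \cite{ZZT} and \cite{LRR} obtain an absorbing set by the barrier method of Haraux and of Chueshov and Lasiecka \cite{CL}, using the polynomial growth of $g$. For degenerate damping that depends on the energy, there are entropy bounds \cite{GJNV,LLN}. Tang, Yan, Xu and Zhong \cite{TYXZ} prove regularity and finite dimension for $(\|\nabla u\|^q+\|u_t\|^q)u_t$, $1<q<2$, under conditions on $f$ at zero. Their coefficient vanishes at one point of the phase space, whereas ours vanishes whenever $u_t=0$. For a wave equation with damping of our type, the existence of a smooth finite dimensional attractor in the degenerate case is posed as an open question in \cite{ZLZM}. Infinite dimensional attractors are known for degenerate parabolic equations \cite{EZ}.

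\medskip\noindent{\bf Where are the difficulties?}

\noindent{\bf 1.} The usual multiplier $u$ produces the term $g(\|u_t\|)(u_t,u)$, which is large when $u$ is. We use a bounded multiplier instead, and the growth of $g$ becomes irrelevant. Compactness and Part II then follow the method of \cite{CL,LRR}.

\noindent{\bf 2.} Part III cannot rely on quasi-stability. We remove the flow term by a similarity and show that the damping cannot concentrate on short sets of times. This gives a discrete Gronwall inequality with a degenerate rate; an inequality of this kind is also used in \cite{TYXZ}.

\noindent{\bf 3.} Bounding dimension from below by unstable manifolds is classical \cite{BV}; see \cite{IKZ} for wave systems with small linear damping. Here we need an equilibrium with infinitely many unstable modes, and only a function of {\it one} variable is at our disposal. We make an edge wave resonate with an interior wave, and split the double eigenvalue into a non-real pair by a tiny change of $f_0$. Baire's theorem gives infinitely many such pairs at once.

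\noindent{\bf 4.} We do not decide whether the exponent in Part III is optimal for $q>1$, or whether $\mathcal R$ can be all of $(0,\infty)$. Theorem \ref{B} needs $\beta\ne0$, so it does not address gradient systems such as the one in \cite{ZLZM}.

\medskip\noindent{\bf Organization of the paper.} Section \ref{S4} describes the linear plate. Theorem \ref{A} is proved in Section \ref{S5}. Section \ref{S6} derives Theorem \ref{B} from a spectral theorem, whose proof occupies Section \ref{S7}.

\section{Preliminaries.}\label{S4}

\subsection{The spectrum of the plate.}
The operators $A,B,D$ preserve each {\it block} $\{\sin(nx)\phi(y)\}$, $n\ge1$. There $D=n^2$ and $B_n=A_n+\beta\partial_y$, where $A_n=(\partial_y^2-n^2)^2$ with
\begin{equation}\label{bc}
\phi''=\sigma n^2\phi,\qquad \phi'''=(2-\sigma)n^2\phi'\qquad\text{at }y=\pm l.
\end{equation}
Its quadratic form is
\begin{equation}\label{form}
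\|\phi''-\sigma n^2\phi\|^2+2(1-\sigma)n^2\|\phi'\|^2+(1-\sigma^2)n^4\|\phi\|^2 .
\end{equation}
The characteristic equations below are those of \cite{FG}, and part (a) describes Konenkov's edge waves \cite{Ko}. Constants are locally uniform in $l$.

\begin{lemma}\label{spec}
There are $\nu=\nu(\sigma)\in(0,1)$ and $n_0$ such that the following holds for $n\ge n_0$.

(a) The two lowest eigenvalues of $A_n$ are $\nu^2n^4+O(e^{-cn})$. Their eigenfunctions span a plane with an orthonormal basis $\chi_n^\pm=\sqrt n\,\chi(n(l\mp y))+O(e^{-cn})$ in $C^2$, where $\chi$ is a fixed sum of two decaying exponentials with positive coefficients. In this basis the compression of $\partial_y$ is
\begin{equation}\label{edge}
\tfrac12n\chi(0)^2\operatorname{diag}(1,-1)+O(e^{-cn}).
\end{equation}

(b) The other eigenvalues are simple and equal $\mu=(n^2+\xi_j^2)^2$, $j\ge2$, where $\xi_jl=j\pi/2+O(1)$, $\xi_2\asymp1$ and $\xi_{j+1}-\xi_j\asymp1$. With $\phi$ the normalized eigenfunction,
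\begin{equation}\label{bulk}
\partial_l\mu=-4l^{-1}\sqrt\mu\,\xi_j^2\,\big(1+O(\mu^{-1/4})\big),\qquad|\phi(l)|\asymp\xi_j\mu^{-1/4}.
\end{equation}
For $n<n_0$, all sufficiently large eigenvalues are described by (b) with $j$ large.
\end{lemma}

\begin{proof}
Put $\xi^2=\sqrt\mu-n^2$, $\eta^2=\sqrt\mu+n^2$, $P=\sqrt\mu-(1-\sigma)n^2$ and $Q=\sqrt\mu+(1-\sigma)n^2$. By \eqref{form}, $P\asymp Q\asymp\eta^2\asymp\sqrt\mu$. The even solution satisfying the first condition in \eqref{bc} is
\begin{equation}\label{ef}
Q\cos\xi y+P\cos(\xi l)\cosh(\eta y)/\cosh(\eta l).
\end{equation}
The odd one has $\sin,\sinh$ in place of $\cos,\cosh$. The second condition becomes, respectively,
\[
\xi Q^2\sin\xi l+\eta P^2\tanh(\eta l)\cos\xi l=0,\qquad \xi Q^2\cos\xi l-\eta P^2\coth(\eta l)\sin\xi l=0.
\]
At $\xi=0$, the odd solution and its equation are first divided by $\xi$.

If $\mu\le n^4$, write $\xi=inz$ with $0\le z<\sqrt\sigma$. The equations are
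\[
z\Big(\frac{\tanh nzl}{\tanh\eta l}\Big)^{\pm1}=\sqrt{2-z^2}\,\Big(\frac{\sigma-z^2}{2-\sigma-z^2}\Big)^2 .
\]
The right side decreases from a positive value to $0$, so it equals $z$ at exactly one point $z_*$. The left side is at most $z+o(1)$, and away from $z=0$ it is $z+O(e^{-cn})$ in $C^1$. Hence each equation has exactly one root, $z_*+O(e^{-cn})$. Take $\nu=1-z_*^2$. The sum and difference of the two normalized eigenfunctions, divided by $\sqrt2$, give $\chi_n^\pm$, and \eqref{edge} follows by integration.

If $\xi>0$, the equations read
\begin{equation}\label{quant}
\xi l+\vartheta_\pm=j\pi/2,\qquad\vartheta_\pm=\arg\big(\xi Q^2+i\eta P^2(\tanh\eta l)^{\pm1}\big),
\end{equation}
with $j$ even for the upper sign and odd for the lower one. We have $\vartheta_\pm=\pi/2$ at $\xi=0$, $\partial_\xi\vartheta_\pm=O(1/\eta)$ and $\cos\vartheta_\pm\asymp\xi/\eta$. Both $\partial_l\vartheta_\pm$ and $\vartheta_+-\vartheta_-$ are $O(e^{-c\eta})$. This locates the roots when $\eta$ is large. Implicit differentiation and \eqref{ef} give \eqref{bulk}.
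\end{proof}

\subsection{Removing the flow term.}

\begin{lemma}\label{sym}
There are block diagonal operators $\mathcal T$ and $E$ such that $\mathcal T$ is an automorphism of $\cD(A^\theta)$ for $0\le\theta\le1$, $E$ is symmetric with norm $O(n)$ on block $n$, and $\mathcal T^{-1}B\mathcal T-(A+E)$ is bounded on $L^2$.
\end{lemma}

\begin{proof}
In block $n$, let $\mu_0\le\mu_1\le\dots$ and $\phi_0,\phi_1,\dots$ be the eigenvalues and normalized eigenfunctions. Fix a large $\Lambda$. Call $(j,k)$ {\it separated} if $j\ne k$, $\{j,k\}\ne\{0,1\}$ and $\max(\mu_j,\mu_k)\ge\Lambda$. By Lemma \ref{spec}, such pairs satisfy $|\sqrt{\mu_j}-\sqrt{\mu_k}|\ge c|j^2-k^2|$, uniformly in $n$. Define
\[
K_{jk}=\beta(\phi_k',\phi_j)/(\mu_k-\mu_j)
\]
for separated pairs, and $K_{jk}=0$ otherwise. Since $\|u_y\|\le C\|A^{1/4}u\|$,
\[
|K_{jk}|\le C\max(\mu_j,\mu_k)^{-1/4}|j^2-k^2|^{-1}.
\]
As $\sum_{j\ne k}|j^2-k^2|^{-2}<\infty$, the operators $A^{1/4}K$ and $KA^{1/4}$ are bounded, and $\|K\|<1$ for large $\Lambda$. Put $\mathcal T=I+K$.

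On $\cD(A)$ we have $AK-KA=E'-\beta\partial_y$, where $E'$ consists of the non-separated entries of $\beta\partial_y$. By \eqref{edge}, $E'$ differs by a bounded operator from an $E$ as in the statement. The operator $A\mathcal TA^{-1}=\mathcal T+(E'-\beta\partial_y)A^{-1}$ is injective and is a compact perturbation of an invertible one. So $\mathcal T$ is an automorphism of $\cD(A)$, and of $\cD(A^\theta)$ by interpolation. Finally,
$B\mathcal T-\mathcal T(A+E)=(E'-E)-KE+\beta\partial_yK$ is bounded.
\end{proof}

\section{Attractor -- Proof of Theorem \ref{A}.}\label{S5}
Throughout this section $s=s(t)=\|u_t(t)\|$.

\subsection{Proof of Parts I and II.}
\subsubsection{Ultimate dissipativity.}
Let $U=\|A^{1/2}u\|^2+\delta\|u_x\|^4$. Poincar\'e's inequality in $x$ and interpolation give
\[
\|u\|\le\|u_x\|\le C_1U^{1/4},\qquad\|u_y\|^2\le C\|u\|\,\|u\|_2\le CU^{3/4}.
\]
Together with (f), these imply
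\[
\cE\ge\tfrac12s^2+\tfrac18U-C,\qquad (u_{tt},u)\le-\tfrac12U+C+\|u\|\,sg(s).
\]
For constants $k,R>0$ set
\[
W=\cE+k\,\frac{(u,u_t)}{\langle u\rangle},\qquad\langle u\rangle=(R^2+\|u\|^2)^{1/2}.
\]
Since $|W-\cE|\le ks$, the functional $W$ has bounded sublevel sets and is bounded on bounded sets. Differentiating $1/\langle u\rangle$ contributes a nonpositive term, so
\[
W'\le-s^2g(s)+ksg(s)+\frac kRs^2+|\beta|\,\|u_y\|s-\frac{kU}{2\langle u\rangle}+\frac{Ck}R .
\]
Let $g_1=g(1)>0$. Treating $s\ge\max(1,2k)$ and $C_1U^{1/4}\ge R$ separately from the complementary ranges, we get
\[
-s^2g(s)+ksg(s)\le-\tfrac12g_1s^2+C_k,\qquad\frac{kU}{2\langle u\rangle}\ge\frac k{4C_1}U^{3/4}-C_{k,R}.
\]
Also $|\beta|\|u_y\|s\le\frac18g_1s^2+C_2U^{3/4}$, with $C_2$ independent of $k$ and $R$. The choice $k=4C_1(C_2+1)$, $R=8k/g_1$ yields
\[
W'\le-\tfrac14g_1s^2-U^{3/4}+C .
\]
Thus $W'\le-1$ outside a ball of $\cH$. A sufficiently large sublevel set $\mathcal B$ of $W$ is therefore bounded, forward invariant and absorbing.

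\subsubsection{Asymptotic smoothness and quasi-stability.}
Let $u,\tilde u$ be trajectories in $\mathcal B$, and let $T\ge1$. Put
\[
z=u-\tilde u,\quad Z=\tfrac12\|(z,z_t)\|_\cH^2,\quad d=(G(u_t)-G(\tilde u_t),z_t),\quad\ell=\max_{[0,T]}\|z\|_1 .
\]
The identity $2(av-bw,v-w)=(a+b)\|v-w\|^2+(a-b)(\|v\|^2-\|w\|^2)$ gives $d\ge\frac12g(\|z_t\|/2)\|z_t\|^2$. Hence
\begin{equation}\label{mon}
\|z_t\|^2\le\varepsilon^2+2d/g(\varepsilon/2)
\end{equation}
for $\varepsilon>0$, and also for $\varepsilon=0$ if $g(0)>0$. The difference satisfies
\[
z_{tt}+Az-pDz+G(u_t)-G(\tilde u_t)=r,\qquad\|r\|\le C\|z\|_1,
\]
where $p=p(u(t))$ and $p'=-2\delta(Du,u_t)$ are bounded. Gronwall's lemma gives $Z\le C_TZ(0)$ on $[0,T]$. Multiply by $z_t$, using $2p(Dz,z_t)=(p\|z_x\|^2)'-p'\|z_x\|^2$, and then by $z$. For $0\le t\le T$ we obtain
\[
Z(T)+\int_t^Td\le Z(t)+C_T\ell Z(0)^{1/2},\qquad\int_0^TZ\le\int_0^T\|z_t\|^2+C_T\ell Z(0)^{1/2}.
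\]
The first inequality at $t=0$ bounds $\int_0^Td$. Averaging it over $t$, and using the second one and \eqref{mon}, gives
\begin{equation}\label{qs}
Z(T)\le\varepsilon^2+\frac{2Z(0)}{Tg(\varepsilon/2)}+C_{\varepsilon,T}\,\ell\,Z(0)^{1/2}.
\end{equation}
By Arzel\`a--Ascoli, $\ell$ is a compact seminorm on $C([0,T];H^2_*)\cap C^1([0,T];L^2)$. So for large $T$ the set $S_T\mathcal B$ is covered by finitely many sets of diameter $3\varepsilon$. The system is therefore asymptotically compact, and the $\omega$-limit set of $\mathcal B$ is the global attractor. This proves Part I.

If $g(0)>0$, take $\varepsilon=0$ and $T$ large in \eqref{qs}. Then $Z(T)^{1/2}\le\frac12Z(0)^{1/2}+C\ell$. This is quasi-stability: $S_T$ is a strict contraction up to a compact seminorm of a Lipschitz function of the data. A global attractor with this property has finite fractal dimension \cite[Theorem 3.4.5]{Ch}, which proves Part II.

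\subsection{Proof of Part III.}
Let $u$ be a complete trajectory in $\fA$. All constants below are independent of $u$ and $t$.

\medskip\noindent{\bf Step 1: Reduction to oscillators.} Let $w=\mathcal T^{-1}u$ and $\tilde A=A+E+C_0$, with $C_0$ large. By Lemma \ref{sym},
\[
w_{tt}+(\tilde A-pD)w+aw_t=F,\qquad a=g(s)\le C,\quad\|F\|\le C,\quad\|F'\|+|p'|\le Cs .
\]
Here we used that $u$ is bounded in $L^\infty$ and $f$ is locally Lipschitz. Expand in a common orthonormal eigenbasis of $\tilde A$ and $D$, with eigenvalues $\omega_i^2\ge1$ and $n_i^2\le C\omega_i$. The frequencies $\lambda_i=(\omega_i^2-pn_i^2)^{1/2}$ satisfy $\lambda_i\asymp\omega_i$ and $|\lambda_i'|\le Cs$. For $Y_i=(y_i,v_i)=(\lambda_iw_i-F_i/\lambda_i,\,w_i')$ we get
\begin{equation}\label{osc}
y_i'=\lambda_iv_i+r_i,\qquad v_i'=-\lambda_iy_i-av_i,\qquad\sum\omega_i^2r_i^2\le Cs^2,
\end{equation}
where $r_i=\lambda_i'w_i-(F_i/\lambda_i)'$. The function $\zeta=(\sum|Y_i|^2)^{1/2}$ is bounded, and $s\asymp(\sum v_i^2)^{1/2}\le\zeta$. On $I=[t,t+1]$, Gronwall's lemma gives $s\le C\zeta(t)$.

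\medskip\noindent{\bf Step 2: The damping is spread out in time.} Let $(y_i^0,v_i^0)$ solve \eqref{osc} on $I$ with $a=r_i=0$ and initial value $Y_i(t)$. Then $v_i^0=|Y_i(t)|\sin\Theta_i$, where $|\Theta_i'|=\lambda_i\asymp\omega_i\ge1$. The set where $|\sin\Theta_i|\le\varepsilon$ has measure at most $C\varepsilon$. Therefore
\begin{equation}\label{obs}
\int_J(v_i^0)^2\ge c|J|^3|Y_i(t)|^2\quad\text{for every measurable }J\subset I .
\end{equation}
By Duhamel's formula, $\|v-v^0\|_{\ell^2}\le C\int_Is$ on $I$. Summing \eqref{obs} with $J=I$ gives $\int_Is^2\ge c\zeta(t)^2$. Since $s\le C\zeta(t)$, we have $s\ge c\zeta(t)$ on a set $J\subset I$ with $|J|\ge c$. On this set $a\ge c\zeta(t)^q$.

\medskip\noindent{\bf Step 3: Contraction of each mode.} Let $\hat Y_i=(\hat y_i,\hat v_i)$ solve \eqref{osc} on $I$ with $r_i=0$ and initial value $Y_i(t)$. Put $d_i=\int_Ia\hat v_i^2$. Then $|\hat Y_i(t+1)|^2=|Y_i(t)|^2-2d_i$, and $|\hat v_i-v_i^0|\le\int_Ia|\hat v_i|\le Cd_i^{1/2}$. By Step 2,
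\[
c\zeta(t)^q|Y_i(t)|^2\le\zeta(t)^q\int_J(v_i^0)^2\le Cd_i .
\]
Consequently $|Y_i(t+1)|\le(1-c\zeta(t)^q)|Y_i(t)|+\int_I|r_i|$.

\medskip\noindent{\bf Step 4: Conclusion.} For $R\ge1$ let $X=(\sum\min(\omega_i,R)^2|Y_i|^2)^{1/2}\le R\zeta$. Minkowski's inequality and \eqref{osc} give
\[
X(t+1)\le X(t)-c\zeta(t)^qX(t)+C\zeta(t).
\]
Let $X_*=(2C/c)^{1/q}R^{1-1/q}$. If $X(t)\ge X_*$, then $\zeta(t)\ge X_*/R$ and $c\zeta(t)^{q-1}X(t)\ge2C$, so $X(t+1)\le X(t)-CX_*/R$. If $X(t)\le X_*$, then $X(t+1)\le X_*+C\sup\zeta$. A value $X(t)>X_*+C\sup\zeta$ would therefore force $X(t-k)\to\infty$ as $k\to\infty$. This is impossible, since $X\le R\zeta$. Hence $X\le CR^{1-1/q}$.

For $q=1$, let $R\to\infty$ to get $\sum\omega_i^2|Y_i|^2\le C$. For $q>1$ we have $\sum_{\omega_i\ge R}|Y_i|^2\le CR^{-2/q}$, and dyadic summation gives $\sum\omega_i^{2\theta}|Y_i|^2\le C_\theta$ for $\theta<1/q$. Since $\omega_i^{1+\theta}|w_i|\le C\omega_i^\theta|y_i|+C|F_i|$ and $\cD(\tilde A)=\cD(A)$, Lemma \ref{sym} yields Part III.\qed

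\section{Infinite Dimension -- Proof of Theorem \ref{B}.}\label{S6}
We first state the spectral result and show how it is used.

\begin{theorem}[Spectral theorem]\label{S}
For each $\sigma$ there is a residual set $\mathcal R\subset(0,\infty)$ with the following property. Given $l\in\mathcal R$, $\alpha\in\R$ and $\beta\ne0$, there are real numbers $p<\alpha$ and $\gamma$, a real odd $h\in C^\infty[-1,1]$, and a real $e\in\cD(A)$ with $\max|e|=1$, such that
\begin{equation}\label{stat}
(B-pD-\gamma)e+h(e)=0,
\end{equation}
and $B-pD+h'(e)$ has infinitely many non-real eigenvalues with eigenfunctions orthogonal to $De$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{B}]
{\bf Step 1: The equilibrium.} Extend $h$ to an odd function in $C_c^\infty(\R)$. Define $\varrho>0$ by $\delta\varrho^2\|e_x\|^2=\alpha-p$, and set
\[
f_0(s)=-\gamma s+\varrho\,h(s/\varrho).
\]
Then $\bar u=\varrho e$ is an equilibrium of \eqref{abs}. The map $S_1$ is $C^1$, because the nonlinear terms are $C^1$ from $\cH$ to $L^2$. Since $G'(0)=0$, its derivative $\mathcal U$ at $(\bar u,0)$ is the time one map of
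\[
w_{tt}+\mathcal Lw=0,\qquad\mathcal Lw=(B-pD+h'(e)-\gamma)w+2\delta(w,D\bar u)D\bar u .
\]
By Theorem \ref{S}, $\mathcal L$ has infinitely many non-real eigenvalues. Each can be written as $-z^2$ with $\operatorname{Re}z>0$, and gives an eigenvector $(w,zw)$ of $\mathcal U$ with eigenvalue $e^z$. These eigenvectors are linearly independent.

The operator $\mathcal L$ differs from the positive self-adjoint operator $A-pD+C$ by a compact map $H^2_*\to L^2$. By Duhamel's formula, $\mathcal U$ is a compact perturbation of an operator which is unitary in an equivalent norm. Its spectrum outside the closed unit disc thus consists of isolated eigenvalues of finite multiplicity. Given $d$, we can therefore choose a circle of radius $r>1$ which misses the spectrum, such that the real spectral projection $P_+$ for its exterior has finite rank at least $d$. Let $P_-=I-P_+$.

\medskip\noindent{\bf Step 2: The strong unstable manifold.} Translate the equilibrium to $0$ and write $S_1=\mathcal U+\mathcal N$. The Lipschitz constant of $\mathcal N$ is small on small balls. For small $b\in P_+\cH$, consider the Lyapunov--Perron equation
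\[
y_k=\mathcal U^kb-\sum_{j=k}^{-1}\mathcal U^{k-1-j}P_+\mathcal N(y_j)+\sum_{j<k}\mathcal U^{k-1-j}P_-\mathcal N(y_j),\qquad k\le0 .
\]
Its right side is a contraction on a small ball for the norm $\sup_kr^{-k}\|y_k\|_\cH$. The solution is Lipschitz in $b$ and satisfies $P_+y_0=b$ and $S_1y_k=y_{k+1}$. Since $y_0$ has a bounded backward orbit, it lies in $\fA$. So $b\mapsto y_0$ is a bi-Lipschitz embedding into $\fA$ of a ball of dimension at least $d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
It remains to consider $g(s_0)=0$ with $s_0>0$. Take $f=0$ and $\alpha=\beta=0$. Let $\Phi_n$ be a normalized eigenfunction of $A$ in block $n$, with eigenvalue $\mu$. The solution of $\tau''+\mu\tau+\delta n^4\tau^3=0$, $\tau(0)=0$, $\tau'(0)=s_0$ is periodic, and $|\tau'|\le s_0$. Hence $\tau(t)\Phi_n$ is a periodic solution of \eqref{eq}. No compact set contains all the points $(0,s_0\Phi_n)$.
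\end{proof}

\section{Proof of Spectral Theorem \ref{S}.}\label{S7}

\subsection{Isolated crossings.}
For an integer $N\ge2$ and a large $m\equiv1\pmod{2N}$, let $m'$ be the largest integer such that $m'\le\sqrt\nu\,m-1$ and $m'\equiv1\pmod{2N}$. Put $d_n=\nu m^2-n^2$. Then $m-m'\asymp m$ and $d_{m'}\asymp m$. From now on, asymptotic notation refers to $m\to\infty$ with $N$ fixed.

\begin{lemma}\label{cross}
There is a residual set $\mathcal R$ of widths $l$ with the following property. For every $N\ge2$ and every bounded open interval $I$, there are arbitrarily large $m\equiv1\pmod{2N}$, each with some $p\in I$, such that $\lambda=\nu^2m^4-pm^2$ satisfies
\begin{equation}\label{gap}
\dist(\lambda+pm'^2,\spec A_{m'})<1,\qquad\dist(\lambda+pn^2,\spec A_n)>m^{3/2}\quad(n\ne m,m').
\end{equation}
\end{lemma}

\begin{proof}
For fixed $m$ and $p$, condition \eqref{gap} is open in $l$. Countably many pairs $(N,I)$ suffice. So it is enough to show that, for any $l_0$ and all large $m\equiv1\pmod{2N}$, \eqref{gap} holds for some $p\in I$ and some $l=l_0+o(1)$.

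\medskip\noindent{\bf Step 1: A curve of crossings.} Define $\xi>0$ by $(m'^2+\xi^2)^2=\lambda+pm'^2$. Then $\xi^2=d_{m'}+O(1)\asymp m$. Fix an integer $j$ with $|j\pi/2-l_0\sqrt{d_{m'}}|\le\pi$. Solving \eqref{quant} for $l$ gives a smooth function $l(p)=l_0+O(m^{-1/2})$ on $I$, along which the first distance in \eqref{gap} is zero.

For an eigenvalue branch $\mu(l)$ of $A_n$ from Lemma \ref{spec}(b), set
\[
\Delta(p)=\mu(l(p))-\nu^2m^4+p(m^2-n^2).
\]
Wherever $|\Delta|\le m^{3/2}$, we have $n\le Cm$, $\sqrt\mu=\nu m^2+O(1)$ and $\sqrt\mu-n^2=d_n+O(1)$. By \eqref{bulk},
\begin{equation}\label{der}
\Delta'=m^2-n^2-4\nu m^2\big(d_n+O(1)\big)\big(1+O(m^{-1})\big)\,l'/l .
\end{equation}
For the chosen branch of $A_{m'}$ we have $\Delta\equiv0$. Hence
\[
\frac{l'}l=\frac{m^2-m'^2}{4\nu m^2d_{m'}}\big(1+O(m^{-1})\big)=O(m^{-1}).
\]

\noindent{\bf Step 2: Avoiding the other eigenvalues.} Insert this in \eqref{der} and use $m^2-n^2=(1-\nu)m^2+d_n$. We find
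\[
\Delta'=(1-\nu)m^2\,\frac{n^2-m'^2}{d_{m'}}+O(m+|d_n|).
\]
For $n\ne m'$ the error is $O(|n^2-m'^2|)$. So, on the set $\{|\Delta|\le m^{3/2}\}$, the derivative has a fixed sign and $|\Delta'|\ge cm^2|n-m'|$. That set is therefore an interval of length at most $Cm^{-1/2}/|n-m'|$.

For each $n$, only $O(1)$ branches give a nonempty set. Indeed, their $\xi_j$ is within $O(1)$ of $\sqrt{\max(d_n,0)}\le m$, and $l(p)$ varies by $O(1/m)$, so $\xi_jl$ is determined up to $O(1)$. The excluded values of $p$ thus have total measure $O(m^{-1/2}\log m)<|I|$. The eigenvalues not covered by Lemma \ref{spec}(b) are at distance at least $cm^3$ from $\lambda+pn^2$ when $n\ne m$.
\end{proof}

\subsection{The effect of the flow.}
Fix $l\in\mathcal R$ and $\beta\ne0$. Let $\cX$ be $\cD(A^{1/2})$ with the norm $\|(I+m^{-4}A)^{1/2}u\|$, and let $\cX'$ be its dual. We use the same notation in each block, where
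\begin{equation}\label{sup}
\|\phi\|_\infty+m^{-1}\|\phi'\|_\infty\le Cm^{1/2}\|\phi\|_\cX .
\end{equation}
As maps $\cX\to\cX'$, $\partial_y$ and $D$ have norms $O(m)$ and $O(m^2)$. Resolvents and Riesz projections are measured as maps $\cX'\to\cX$, a norm which is unchanged by taking adjoints. If $p=O(1)$ and $z=O(m^4)$ is at distance at least $r$ from the spectrum of $A_n-pn^2$, with $r=O(m^4)$, the resolvent is $O(1/r)$, uniformly in $n$.

We use the following consequence of the Neumann series. Suppose a resolvent is $O(1/r)$ on a circle of radius $r$, and the operator is perturbed by $\varepsilon=o(r)$ as a map $\cX\to\cX'$. Then the resolvent remains $O(1/r)$ on the circle, and the Riesz projection keeps its rank and changes by $O(\varepsilon/r)$. By the maximum principle, the resolvent on the complementary spectral subspace is $O(1/r)$ inside the circle.

\begin{lemma}\label{edgeB}
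For large $m$, $B_m$ has a real algebraically simple eigenvalue $\mu_1=\nu^2m^4+O(m)$. Its real right and left eigenfunctions $\phi_1,\psi_1$ equal $\chi_m^++O(m^{-3})$ in $\cX$. The resolvent is $O(|z-\mu_1|^{-1})$ for $0<|z-\mu_1|\le cm$. Moreover $\phi_1'(l)>0$, and $|\phi_1(y)|<\phi_1(l)$ for $-l\le y<l$.
\end{lemma}

\begin{proof}
The two lowest eigenvalues of $A_m$ are at distance $\asymp m^4$ from the others. So the corresponding Riesz projection $\Pi$ of $B_m$ differs from that of $A_m$ by $O(m^{-3})$. By \eqref{edge}, the matrix of $B_m-\nu^2m^4$ in the basis $\Pi\chi_m^\pm$ is the real matrix $\frac12\beta m\chi(0)^2\operatorname{diag}(1,-1)+O(m^{-2})$. Diagonalizing it proves the spectral assertions. The last assertion follows from \eqref{sup}, since $\chi>0$ and $\chi'<0$.
\end{proof}

Now take $m$ and $p$ from Lemma \ref{cross}. The eigenvalue of $A_{m'}$ in \eqref{gap} has $\xi\asymp m^{1/2}$, so it is at distance $\asymp m^{5/2}$ from the others. Hence $B_{m'}$ has a real simple eigenvalue $\mu_2$ within $O(m)$ of it. Its real right and left eigenfunctions $\phi_2,\psi_2$ differ from the unperturbed one by $O(m^{-3/2})$ in $\cX$. Normalize so that $(\phi_i,\psi_i)=1$. By \eqref{bulk}, \eqref{sup} and the differential equations,
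\begin{equation}\label{vals}
\begin{gathered}
|\phi_1(l)|\asymp|\psi_1(l)|\asymp m^{1/2},\qquad|\phi_2(l)|\asymp|\psi_2(l)|\asymp m^{-1/2},\\
\|\phi_i^{(j)}\|_\infty+\|\psi_i^{(j)}\|_\infty\le Cm^{j+1/2}\quad(0\le j\le3).
\end{gathered}
\end{equation}
There is $p_*=p+O(1/m)$ with
\[
\mu_1-p_*m^2=\mu_2-p_*m'^2=:\lambda_*=\lambda+O(m).
\]
The operator $L_*=B-p_*D$ differs from $A-pD$ by $O(m)$. By \eqref{gap}, its resolvent on the blocks $n\ne m,m'$ is $O(m^{-3/2})$ for $|z-\lambda_*|\le m^{1/2}$. Thus $\lambda_*$ is a semisimple double eigenvalue of $L_*$, the only eigenvalue in that disc, and
\begin{equation}\label{res}
\|(z-L_*)^{-1}\|_{\cX'\to\cX}\le Cm^{-1/2}\quad\text{for }|z-\lambda_*|=m^{1/2}.
\end{equation}

The next lemma measures the asymmetry that will make the pair non-real.

\begin{lemma}\label{asym}
Let $b_{12}=\psi_1\phi_2$ and $b_{21}=\psi_2\phi_1$. Then $|b_{12}b_{21}'-b_{12}'b_{21}|(l)\asymp m^{-2}$.
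\end{lemma}

\begin{proof}
The expression equals $(b_{12}b_{21})(l)\,(a_1-a_2)$, where $a_i=(\phi_i'/\phi_i-\psi_i'/\psi_i)(l)$. By \eqref{vals}, it suffices to prove $|a_1-a_2|\asymp m^{-2}$.

Drop the index, let $n$ be $m$ or $m'$, and define $\eta,Q$ from $\mu$ as in Lemma \ref{spec}. The equations for $\phi$ and $\psi$ have the characteristic polynomials $(X^2-n^2)^2\pm\beta X-\mu$. The function $\phi$ satisfies \eqref{bc}. Integration by parts shows that $\psi$ satisfies
\[
\psi''=\sigma n^2\psi,\qquad\psi'''=(2-\sigma)n^2\psi'+\beta\psi\qquad\text{at }y=\pm l.
\]
The polynomials have the roots $-r_\pm$, where $r_\pm=\eta\pm\beta/(4\sqrt\mu)+O(m^{-5})$. Division by $X+r_\pm$ leaves
\[
X^3-r_\pm X^2+(r_\pm^2-2n^2)X-r_\pm^3+2n^2r_\pm\pm\beta .
\]
Applying this differential operator to $\phi$, respectively $\psi$, gives a multiple of $e^{-r_\pm y}$. By \eqref{vals} the result is $O(m^4)$ at $-l$, hence exponentially small at $l$. Inserting the boundary conditions we obtain, up to $O(e^{-cm})$,
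\[
\frac{\phi'}\phi(l)=F(r_+)-\frac\beta{r_+^2-\sigma n^2},\qquad\frac{\psi'}\psi(l)=F(r_-),\qquad F(r)=r-\frac{2(1-\sigma)n^2r}{r^2-\sigma n^2}.
\]
Put $t=(1-\sigma)n^2/Q$. Then $\eta^2-\sigma n^2=Q$, $\sqrt\mu/Q=1-t$ and $F'(\eta)=1+2t+4\sigma t^2/(1-\sigma)$. Therefore
\[
a=\frac\beta{2\sqrt\mu}\Big(-1+4t+\frac{4\sigma}{1-\sigma}t^2\Big)+O(m^{-4}).
\]
The bracket is strictly increasing for $t>0$. For both modes $\sqrt\mu\sim\nu m^2$. On the other hand, $t\to\frac{1-\sigma}{\nu+1-\sigma}$ for the first mode and $t\to\frac{1-\sigma}{2-\sigma}$ for the second. These limits differ, since $\nu<1$.
\end{proof}

\subsection{A holomorphic family of equilibria.}
Let $p_0=\alpha-1$ and fix a large $N$. Apply Lemma \ref{edgeB} to block $N$, with eigenvalue $\mu_*$ and right eigenfunction $\varphi$ normalized by $\varphi(l)=1$. Put
\[
e_0=\sin(Nx)\varphi(y),\qquad \gamma_0=\mu_*-p_0N^2,\qquad x_0=\pi/(2N).
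\]
We identify sine series with their odd $2\pi$-periodic extensions in $x$. Let $\mathcal S$ be the closed complex span of the blocks $N,3N,5N,\dots$. It is characterized by $u(x+\pi/N,y)=-u(x,y)$, and its elements are symmetric about $x=x_0$. By \eqref{form}, the numerical range of $B_n-p_0n^2$ has real part at least $n^4/2>\gamma_0$ for $n\ge3N$. So $\gamma_0$ is an algebraically simple eigenvalue of $B-p_0D$ on $\mathcal S$.

Let $\mathcal V$ be a small $\cD(A)$-neighbourhood of $e_0$ in the complex affine space $\{e\in\mathcal S\cap\cD(A):e(x_0,l)=1\}$. Then
\begin{equation}\label{one}
|e|\le1\ \text{ on }\overline\Omega\quad\text{for all }e\in\mathcal V .
\end{equation}
To see this, it suffices to consider $0\le x\le\pi/N$. Near $(x_0,l)$, closeness to $e_0$ in $C^2$ gives $\partial_y|e|^2>0$ and $\partial_x^2|e|^2<0$, while $\partial_x|e|^2=0$ at $x=x_0$ by symmetry. Away from this point, $|e_0|$ stays below $1$.

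Let $\mathcal W$ be the Banach space of odd power series $h(s)=\sum c_ks^k$ with norm $\|h\|_{\mathcal W}=\sum k|c_k|$. By \eqref{one}, $h(e)$ and $h'(e)$ are holomorphic functions of $(h,e)\in\mathcal W\times\mathcal V$ with values in $C(\overline\Omega)$, and $h(e)\in\mathcal S$. Since $\gamma_0$ is simple, the implicit function theorem applies to \eqref{stat} at $(p,h)=(p_0,0)$. For some $0<\rho<1/3$ it gives a holomorphic solution $(e,\gamma)\in\mathcal V\times\mathbb C$ on $\{|p-p_0|<3\rho,\ \|h\|_{\mathcal W}<3\rho\}$. This solution is real for real data, and $e(p,0)=e_0$. The potential $V(p,h)=h'(e(p,h))$ is holomorphic, with
\begin{equation}\label{V}
\|V\|_\infty\le1,\qquad V(p,0)=0,\qquad\partial_hV(p,0)\tilde h=\tilde h'(e_0).
\end{equation}
It is even and $\pi/N$-periodic in $x$. So it preserves the span of the blocks $n\equiv\pm1\pmod{2N}$, which is orthogonal to $\mathcal S$ and in particular to $De$. Let $L(p,h)$ be the restriction of $B-pD+V(p,h)$ to this span.

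Our parameter space is
\[
\mathcal P=\Big\{(p,h)\text{ real}:\ |p-p_0|<\rho,\ \|h\|_{\mathcal W}<\rho,\ |h|_r:=\sum k^r|c_k|<\infty\text{ for all }r\Big\}.
\]
It is an open subset of a Fr\'echet space, hence a Baire space.

For $(p,h)\in\mathcal P$, all $x$-derivatives of the periodic function $V$ are bounded, in terms of the seminorms $|h|_r$. Indeed, the extension of an element of $\cD(A)$ is $C^2$. So if $D^je\in\cD(A)$, then $e$ has $2j+2$ bounded $x$-derivatives. Applying $D^{j+1}$ to $Ae=pDe+\gamma e-\beta e_y-h(e)$ then gives $D^{j+1}e\in\cD(A)$, and the claim follows by induction.

\subsection{Creating non-real eigenvalues -- Completion of the proof.}
Let $\mathcal O_\Lambda$ be the set of $(p,h)\in\mathcal P$ for which $L(p,h)$ has a non-real eigenvalue with real part greater than $\Lambda$. It is open, since isolated eigenvalues of finite multiplicity vary continuously. We show that it is dense. Any point of $\bigcap_{\Lambda\in\mathbb N}\mathcal O_\Lambda$ then proves Theorem \ref{S}.

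Fix $(\bar p,\bar h)\in\mathcal P$, a small $\varepsilon>0$ and $r\ge1$. Take a large $m$ from Lemma \ref{cross} with $I=(\bar p-\varepsilon,\bar p+\varepsilon)$. Constants may depend on $\bar h,\varepsilon,r$, but not on $m$.

\medskip\noindent{\bf Step 1: Reduction to a matrix.} Let $\Phi_1=\sqrt{2/\pi}\sin(mx)\phi_1$ and $\Phi_2=\sqrt{2/\pi}\sin(m'x)\phi_2$, and define $\Psi_i$ from $\psi_i$ in the same way. Put $\tau_0=3/(1-\nu)$. For complex $\tau,h$ with $|\tau|<\tau_0+1$ and $\|h\|_{\mathcal W}<3\rho$, let $p=p_*+\tau m^{-2}$. Then
\[
L(p,h)=L_*+W,\qquad W=V(p,h)-\tau m^{-2}D,\qquad\|W\|_{\cX\to\cX'}\le C .
\]
By \eqref{res}, the Riesz projection
\begin{equation}\label{neu}
\Pi=\frac1{2\pi i}\oint_{|z-\lambda_*|=m^{1/2}}\sum_{j\ge0}(z-L_*)^{-1}\big[W(z-L_*)^{-1}\big]^j\,dz
\end{equation}
has rank two, and the $j$th term contributes at most $C(Cm^{-1/2})^j$. The matrix of $L(p,h)-\lambda_*$ in the basis $\Pi\Phi_1,\Pi\Phi_2$ is
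\[
\sM(\tau,h)=\mathsf G^{-1}\mathsf W,\qquad\mathsf G_{ij}=(\Pi\Phi_j,\Psi_i),\quad\mathsf W_{ij}=(W\Pi\Phi_j,\Psi_i).
\]
It is holomorphic, bounded uniformly in $m$, and real for real data. Also $\sM_{ij}=(W\Phi_j,\Psi_i)+O(m^{-1/2})$, and at $(\tau,h)=(0,0)$ the differentials of $\sM_{ij}$ and $(W\Phi_j,\Psi_i)$ coincide.

By \eqref{V}, $|\sM_{11}-\sM_{22}+(1-\nu)\tau|\le2+o(1)$. So for complex $|\theta|<2$ and $h=\theta\bar h$, Rouch\'e's theorem gives a unique simple root $\tau(\theta)$ of $\sM_{11}=\sM_{22}$ in $|\tau|<\tau_0$. It is holomorphic in $\theta$ and real for real $\theta$, and $\tau(0)=0$.

\medskip\noindent{\bf Step 2: The existing coupling is negligible.} For every $K$, uniformly in $\theta\in[0,1]$,
\begin{equation}\label{small}
|\sM_{12}|+|\sM_{21}|=O(m^{-K})\quad\text{at }(\tau(\theta),\theta\bar h).
\end{equation}
To prove this for an integer $K$, discard the terms $j\ge2K$ in \eqref{neu}, at a cost $O(m^{-K})$. Replace $V$ by the part of its Fourier series in $x$ with frequencies below $(m-m')/(2K)$. Since $V$ is smooth in $x$ and $m-m'\asymp m$, this also costs $O(m^{-K})$. Each remaining term of $\mathsf G$ or $\mathsf W$ contains at most $2K$ truncated potentials, and its other factors are block diagonal. It therefore cannot connect the blocks $m$ and $m'$. This proves \eqref{small}.

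\medskip\noindent{\bf Step 3: The two couplings can be moved independently.} Let $k=2m^{10}$ and $h_j(s)=s^{jk+1}/(jk+1)$ for $j=1,2$, so that $\|h_j\|_{\mathcal W}=1$. Define
\[
\mathcal F_\theta(\tau,t_1,t_2)=(\sM_{11}-\sM_{22},\,\sM_{12},\,\sM_{21})\quad\text{evaluated at }(\tau,\ \theta\bar h+t_1h_1+t_2h_2).
\]
By Cauchy's estimates, its first and second derivatives are $O(1)$ in a neighbourhood of fixed size of $(\tau(\theta),0,0)$. Its Jacobian determinant $J(\theta)$ at that point is holomorphic and $O(1)$ for $|\theta|<2$.

At $\theta=0$ we have $\partial_\tau\mathcal F_0=(m'^2/m^2-1,0,0)$. By \eqref{V},
\[
\partial_{t_j}(\sM_{12},\sM_{21})=I_{jk}\int_{-l}^l\varphi^{jk}\,(b_{12},b_{21})\,dy,\qquad I_k=\frac2\pi\int_0^\pi\sin^k(Nx)\sin(mx)\sin(m'x)\,dx .
\]
The number $d=(m-m')/(2N)$ is an integer, and $2N$ does not divide $m+m'$. Hence $|I_k|=2^{-k}\binom k{k/2+d}\asymp k^{-1/2}$, because $d^2=o(k)$. The same holds for $I_{2k}$.

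Recall that $\varphi(l)=1$, $\varphi'(l)>0$, and $|\varphi|<1$ elsewhere. Laplace's method gives $\int\varphi^k\asymp1/k$ and
\[
\langle b\rangle_k:=\frac{\int\varphi^kb}{\int\varphi^k}=b(l)-\frac{b'(l)}{k\varphi'(l)}+O\big(k^{-2}\|b\|_{C^2}\big).
\]
By \eqref{vals}, $b_{12}$ and $b_{21}$ are $O(m^3)$ in $C^2$. Therefore
\[
\langle b_{12}\rangle_k\langle b_{21}\rangle_{2k}-\langle b_{12}\rangle_{2k}\langle b_{21}\rangle_k=\frac{(b_{12}b_{21}'-b_{12}'b_{21})(l)}{2k\varphi'(l)}+O(m^6k^{-2}).
\]
By Lemma \ref{asym} this has modulus $\asymp m^{-2}k^{-1}$. Altogether, $|J(0)|\asymp m^{-2}k^{-4}\asymp m^{-42}$.

We transfer this bound to values of $\theta$ near $1$. Let $\omega>0$ be the harmonic measure at $0$ of the slit $[1-\varepsilon,1]$ in the disc $|\theta|<2$. It depends only on $\varepsilon$. The two constants theorem gives $|J(0)|\le C(\max_{[1-\varepsilon,1]}|J|)^\omega$. So there is $K_0$, independent of $m$, such that
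\[
|J(\theta)|\ge m^{-K_0}\quad\text{for some }\theta\in[1-\varepsilon,1].
\]

\noindent{\bf Step 4: Conclusion.} Fix this $\theta$, and let $K_1=K_0+10r+1$. The inverse of the Jacobian matrix is $O(m^{K_0})$, and the second derivatives are $O(1)$. By the inverse function theorem, the image under $\mathcal F_\theta$ of the real ball of radius $m^{-K_1}$ about $(\tau(\theta),0,0)$ contains the real ball of radius $cm^{-K_0-K_1}$ about $\mathcal F_\theta(\tau(\theta),0,0)$. By \eqref{small}, the origin is an interior point of the latter ball when $m$ is large.

Hence $\mathcal F_\theta=(0,a,-a)$ at some point of the former ball, with $a>0$. At this point $L(p,h)$ has the non-real eigenvalues $\lambda_*+\sM_{11}\pm ia$, whose real part exceeds $\Lambda$ for large $m$. The corresponding parameters satisfy
\[
|p-\bar p|\le\varepsilon+o(1),\qquad|h-\bar h|_r\le\varepsilon|\bar h|_r+Cm^{10r-K_1}.
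\]
Since $\varepsilon$ and $r$ were arbitrary, $\mathcal O_\Lambda$ is dense. This completes the proof of Theorem \ref{S}.\qed

\end{document}
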